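\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,hyperref}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\sss}{\mathsf s}
\newcommand{\ttt}{\mathsf t}
\newcommand{\iii}{\mathsf i}
\newcommand{\mmm}{\mathsf m}
\newcommand{\act}{\mathsf a}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\pr}{pr}
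\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\title[Shifted coisotropic intersections]{Shifted coisotropic intersections\\ without non-degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayrand proved that, under non-degeneracy conditions, 1-shifted coisotropics on quasi-symplectic groupoids can be intersected, transfer through Morita equivalences, and are 0-shifted Poisson.
We remove all of these conditions: the ambient groupoids may be arbitrary quasi-Poisson groupoids, and the fibre products may be arbitrarily singular.
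To do so, we replace Dirac structures by bivector fields transverse to a singular foliation.
Some such change is necessary.
We show that coisotropic structures of Dirac type exist only on morphisms whose relative isotropy has locally constant dimension, and that on such morphisms the two notions agree.
We also obtain reduction and integration theorems over any quasi-Poisson groupoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many quotient constructions in Poisson geometry are best understood as intersections.
In derived algebraic geometry, a fibre product of $n$-shifted Lagrangians is $(n-1)$-shifted symplectic \cite{PTVV}, and a fibre product of coisotropics in an $n$-shifted Poisson stack is $(n-1)$-shifted Poisson \cite{MS}.
For $n=1$, these statements contain Hamiltonian reduction \cite{Cal,Saf}.
In differential geometry, 1-shifted symplectic stacks are presented by quasi-symplectic groupoids \cite{Xu04,BCWZ}.
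The 1-shifted Poisson stacks are presented by quasi-Poisson groupoids \cite{ILX,BCLX}, a much larger class which contains all Poisson--Lie groups and Poisson groupoids.

Mayrand \cite{May} described coisotropic structures on a morphism of Lie groupoids $c:\cC\to\G$ by twisted Dirac structures on the base of $\cC$.
We call them \emph{Dirac coisotropic structures}.
His main theorem \cite[Theorem 1.1]{May} states that they can be intersected, transfer through Morita equivalences, and induce 0-shifted Poisson structures.
It involves three non-degeneracy conditions:
\begin{enumerate}[label=(\alph*)]
\item the ambient groupoids are quasi-symplectic;
\item the fibre products are clean;
\item the resulting families of Lagrangian subspaces are smooth.
\end{enumerate}
Ait Mohamed and Mayrand \cite{AM}, still assuming (a), have since proved the integration conjecture of \cite{May}.
They also constructed, without (c), a Poisson bracket on the invariant functions of a single strong Dirac coisotropic.
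Work on Morita invariance without (a) is announced in \cite{Ye}.

This paper removes all three conditions.
We allow $\G\tto M$ to be any quasi-Poisson groupoid, and the base $N$ of $\cC$ to be locally the zero scheme of finitely many smooth functions, so that fibre products always exist.
A 1-shifted coisotropic structure on $c$ is then a bivector field on $\G\times_MN$, defined transversely to the $\cC$-orbits, for which the action of $\G$ is Hamiltonian (Definition \ref{def:coiso}).

\begin{theorem}[Unconditional properties of 1-coisotropics]\label{thm:main}
Over arbitrary quasi-Poisson groupoids, and with no further hypothesis,
\begin{enumerate}
\item 1-shifted coisotropic correspondences compose associatively by homotopy fibre product, so every intersection of two 1-coisotropics is 0-shifted Poisson (Theorem \ref{thm:comp}),
\item 1-shifted coisotropic structures transfer bijectively through Morita equivalences, including weak ones (Theorem \ref{thm:morita}), and
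\item every 1-coisotropic is 0-shifted Poisson, and the map from an intersection to the product of its two factors is Poisson (Corollary \ref{cor:induced}).
\end{enumerate}
\end{theorem}

The next result shows that Theorem \ref{thm:main} contains the theorem of \cite{May}, and that it could not have been stated with Dirac structures.
Call a morphism of Lie groupoids $c:\cC\to\G$ \defn{regular} if $\ker\rho_\cC\cap\ker c_*$ has locally constant dimension, where $\rho_\cC$ is the anchor.

\begin{theorem}[Comparison with Dirac structures (Theorem \ref{thm:compare} and Corollary \ref{cor:sharp})]\label{thm:intro-compare}
Let $c:\cC\to\G$ be a morphism of Lie groupoids with $\G$ quasi-symplectic.
\begin{enumerate}
\item If $c$ is regular, its 1-shifted coisotropic structures are in bijection with its Dirac coisotropic structures, compatibly with intersection and Morita transfer.
\item If $c$ is not regular, it has no Dirac coisotropic structure.
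\end{enumerate}
In particular, condition \textup{(c)} holds exactly when the resulting morphism is regular.
\end{theorem}

Regularity fails in the simplest cases, for instance for the 0-shifted Poisson groupoid induced by the rotation action on $\R^2$ (Example \ref{ex:circle}).

We give two further results.
First, the reduction theorem \cite[Theorem 1.4]{May} extends to all quasi-Poisson groupoids and to singular levels (Corollary \ref{cor:reduction}).
Second, the integration theorem of \cite{AM} has the following counterpart, with no non-degeneracy or constant rank assumption.

\begin{theorem}[Integration of 1-coisotropics (Theorem \ref{thm:lie})]
Let $c:\cC\to\G$ be a morphism from a source-connected Lie groupoid to a quasi-Poisson groupoid.
Then 1-shifted coisotropic structures on $c$ are in bijection with infinitesimal coisotropic structures on the induced morphism of Lie algebroids.
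\end{theorem}

Several of our tools come from earlier work.
Passing from an ideal to its normalizer modulo the ideal is the reduction of \'Sniatycki and Weinstein \cite{SW}; Cattaneo and Zambon \cite{CZ} applied it to polyvector fields.
Scheme-theoretic Poisson reduction is developed in \cite{CM} for affine symplectic groupoids and in \cite{Ler} for $C^\infty$-schemes.
Pullbacks of singular foliations are from \cite{AS}.
Composing Hamiltonian bimodules is Xu's idea \cite{Xu04}; see \cite{LM} for Morita bimodules of Manin pairs.
The dictionary between Dirac structures and bivector fields on a manifold is that of \cite{BIS}.
Finally, the derived-algebraic model for Theorem \ref{thm:main} is \cite[Theorem 3.6]{MS}.
Our structures are underived and record no higher homotopies, and we do not claim that they are equivalent to those of \cite{MS}.

\subsection*{Organization of the paper}
After fixing conventions in \S\ref{sec:conv}, we construct transverse polyvector fields in \S\ref{sec:pol}.
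Coisotropic structures are defined and integrated in \S\ref{sec:coiso}.
Theorem \ref{thm:main} is proved in \S\ref{sec:inter} and \S\ref{sec:morita}, and Theorem \ref{thm:intro-compare} in \S\ref{sec:dirac}.

\section{Conventions and basic facts}\label{sec:conv}

\subsection{Spaces and foliations}
A \defn{space} is a $C^\infty$-scheme locally of finite presentation \cite{Joy}.
We use only the following description, in which everything is a germ.
Near each point, a space $Z$ has a \defn{chart} $(W,I)$, consisting of a manifold $W$ and a finitely generated ideal $I\subset C^\infty_W$.
The points of $Z$ are the zeros of $I$, and $\cO_Z=C^\infty_W/I$.
A morphism $f:Y\to Z$ is given in charts $(V,J)$ and $(W,I)$ by a \defn{lift}, i.e.\ a smooth map $\tilde f:V\to W$ with $\tilde f^*I\subset J$.
Two lifts define the same morphism when their components agree modulo $J$.
Fibre products are formed by adding equations to the ideal of the product.
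For manifolds intersecting cleanly, this gives the usual manifold.

A \defn{submersion} is a morphism which is locally a projection $Z\times\R^k\to Z$.
A \defn{vector field} on $Z$ is a derivation of $\cO_Z$ induced in charts by vector fields on $W$ preserving $I$.
A \defn{foliation} is a locally finitely generated $\cO_Z$-module $\F$ of vector fields, closed under the bracket.
A morphism $f:Y\to Z$ of foliated spaces is required to have $X\circ f^*$ in the $\cO_Y$-span of $f^*\circ\F_Z$ for all $X\in\F_Y$.
For a submersion $p:Y\to Z$, the foliation $p^!\F$ is generated by the vertical vector fields and the lifts of elements of $\F$.

\subsection{Groupoids}
A \defn{groupoid} $\K\tto Z$ is a groupoid in spaces whose source map $\sss$ is a submersion with fibres of constant dimension.
We write $\ttt,\mmm,\iii$ for the target, multiplication and inversion.
The Lie algebroid $A_\K$, its anchor $\rho$, and infinitesimal actions involve only derivatives along source fibres, so they are defined as for Lie groupoids.
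The \defn{orbit foliation} is $\F=\rho(A_\K)$.
Both $\sss^!\F$ and $\ttt^!\F$ are generated by the left- and right-invariant vector fields, so they are equal.

A \defn{local bisection} is a local section $b$ of $\sss$ such that $\ttt b$ is an open embedding.
Every arrow lies on one: cut it out by functions which restrict to coordinates on both the source fibre and the target fibre through that arrow.
Following \cite[Definition 5.4]{May}, a morphism $\K'\to\K$ is a \defn{weak Morita morphism} if $Z'\to Z$ and $\K'\to Z'\times_Z\K\times_ZZ'$ are surjective submersions.
It is a \defn{Morita morphism} if the second map is moreover an isomorphism.

The \defn{homotopy fibre product} $\cC_1\times^h_\G\cC_2$ of morphisms $c_i:(\cC_i\tto N_i)\to(\G\tto M)$ is the action groupoid of $\cC_1\times\cC_2$ on
\[
\{(x_1,g,x_2):\sss(g)=c_1(x_1),\ \ttt(g)=c_2(x_2)\},
\]
where $(h_1,h_2)\cdot(x_1,g,x_2)=(\ttt(h_1),c_2(h_2)\,g\,c_1(h_1)^{-1},\ttt(h_2))$.
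It is always a groupoid in our sense.
Formulas of this kind are read on points with values in an arbitrary space.

\subsection{Quasi-Poisson groupoids}
We normalize the Schouten bracket by $[X,f]=Xf$ and $[\pi,f]=-\pi^\sharp df$, where $\pi^\sharp\alpha=\pi(\alpha,\cdot)$.
For $\{f,g\}=\pi(df,dg)$, the value $\frac12[\pi,\pi](df,dg,dh)$ is the cyclic sum of $\{f,\{g,h\}\}$.

Let $\G\tto M$ be a Lie groupoid with Lie algebroid $A=\ker\sss_*|_M$.
For a section $u$ of $\wedge^kA$, let $u^R$ be its right-invariant extension and $u^L=(-1)^k\iii_*u^R$.
A \defn{quasi-Poisson structure} on $\G$ \cite{ILX} consists of a bivector field $\Pi$ which is multiplicative, i.e.\ the graph of $\mmm$ is coisotropic for $(\Pi,\Pi,-\Pi)$, and of $\Lambda\in\Gamma(\wedge^3A)$, such that
\[
\tfrac12[\Pi,\Pi]=\Lambda^R-\Lambda^L,\qquad[\Pi,\Lambda^R]=0.
\]
For a local bisection $b$, put $\ell_b(g)=b(\ttt(g))g$ and $r_b=\iii\ell_b\iii$.
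We use the following standard properties of multiplicative bivector fields \cite{Xu95}, \cite[\S2.3 and \S2.5]{ILX}.
The submanifold $M$ is coisotropic, $\iii_*\Pi=-\Pi$, and
\begin{equation}\label{eq:left}
[\Pi,u^R]=(\delta u)^R,\qquad \ell_{b*}\Pi=\Pi+\kappa(b)^R
\end{equation}
for a derivation $\delta$ of $\Gamma(\wedge A)$ and local sections $\kappa(b)$ of $\wedge^2A$.
Applying $\iii$ gives
\begin{equation}\label{eq:right}
[\Pi,\iii_*u^R]=-\iii_*(\delta u)^R,\qquad r_{b*}\Pi=\Pi-\iii_*\kappa(b)^R.
\end{equation}
The \defn{opposite} $\G^-$ has structure $(-\Pi,\Lambda)$, so $\delta$ and $\kappa$ change sign.
The \defn{twist} by $T\in\Gamma(\wedge^2A)$ is $(\Pi+T^R-T^L,\ \Lambda+\delta T+\frac12[T,T])$.
It replaces $\delta$ by $\delta+[T,\cdot]$ and $\kappa(b)$ by $\kappa(b)+\Ad_bT-T$.

\section{Transverse polyvector fields}\label{sec:pol}

\subsection{Foliated spaces}
Let $(W,I)$ be a chart of a foliated space $(Z,\F)$, and $\X_W$ the sheaf of polyvector fields on $W$.
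The \defn{constraint ideal} $\I\subset\X_W$ is the ideal generated, under the wedge product, by $I$ and by the vector fields inducing elements of $\F$.
It is finitely generated, and $[\I,\I]\subset\I$ by the Leibniz rule.
Put $\Nor(\I)=\{u:[u,\I]\subset\I\}$.
Then $\Nor(\I)/\I$ is a sheaf of Gerstenhaber algebras.
We show that it does not depend on the chart.

\begin{lemma}\label{lem:stab}
Let $V=W\times\R^k$, with coordinates $y_j$ on $\R^k$.
Let $\J\subset\X_V$ be generated by $\I$ and either \textup{(a)} the $y_j$, or \textup{(b)} the $\partial_{y_j}$.
Then $\X_W\subset\X_V$ induces an isomorphism $\Nor(\I)/\I\to\Nor(\J)/\J$ between the stalks at $z$ and $(z,0)$.
\end{lemma}

\begin{proof}
The map is defined because $\X_W$ commutes with $y_j$ and $\partial_{y_j}$.
Let $\epsilon:\X_V\to\X_W$ set all $y_j$ and $\partial_{y_j}$ to zero.
It is a retraction with $\epsilon(\J)=\I$, and $\epsilon[u,g]=[\epsilon u,g]$ for $g\in\X_W$.
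So it suffices to show that $u-\epsilon u\in\J$ for all $u\in\Nor(\J)$.

In case (a), we have $\X_V/\J=(\X_W/\I)\otimes\wedge(\partial_{y_1},\dots,\partial_{y_k})$.
The bracket with $y_j$ is, up to sign, contraction with $dy_j$, and the common kernel of these contractions is $\X_W/\I$.

In case (b), we may assume that $u$ contains no $\partial_{y_j}$, so it is a smooth family $u(y)$ in $\X_W$.
Let $g_i$ be generators of $\I$.
Since $[\partial_{y_j},u]\in\J$, we have $\partial u/\partial y_j=\sum_iu_{ij}(y)\wedge g_i$ for smooth families $u_{ij}$.
Hence
\[
u(y)-u(0)=\sum_{i,j}\Big(y_j\int_0^1u_{ij}(ty)\,dt\Big)\wedge g_i\in\J.\qedhere
\]
\end{proof}

Let $f:Y\to Z$ be a morphism of foliated spaces, with charts $(V,J)$, $(W,I)$ and constraint ideals $\J$, $\I$.
The differential of a lift induces an algebra homomorphism
\[
\tilde f_*:\X_V/\J\longrightarrow\cO_Y\otimes_{\cO_Z}\X_W/\I.
\]

\begin{lemma}\label{lem:lift}
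The restriction of $\tilde f_*$ to $\Nor(\J)/\J$ does not depend on the lift.
\end{lemma}

\begin{proof}
In coordinates $x_i$ on $W$, any two lifts are joined by lifts $\tilde f_t=\tilde f+th$ with $h_i\in J$.
For $u\in\Nor(\J)$, the expression $\tilde f_{t*}u$ is polynomial in $t$, with derivative $\sum_i\partial_{x_i}\wedge\tilde f_{t*}(i_{dh_i}u)$.
This vanishes because $i_{dh_i}u=\pm[u,h_i]\in\J$.
\end{proof}

We say that $u\in\Nor(\J)/\J$ is \defn{$f$-related} to $v\in\Nor(\I)/\I$ if $\tilde f_*u=1\otimes v$.
By the chain rule, relatedness is transitive under composition.

\begin{proposition}\label{prop:pol}\leavevmode
\begin{enumerate}
\item Relatedness under the identity of $Z$ identifies the algebras $\Nor(\I)/\I$ of different charts.
They glue to a sheaf of Gerstenhaber algebras $\Pol_Z$.
\item Let $p:Y\to Z$ be a submersion, and give $Y$ the foliation $p^!\F$.
For each germ $v$ at $p(y)$, there is a unique germ $p^*v$ at $y$ which is $p$-related to $v$.
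This defines an isomorphism $p^*:p^{-1}\Pol_Z\to\Pol_Y$, compatible with composition.
If $j$ is a local section of $p$, then $v$ is $j$-related to $p^*v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(W,I)$ and $(W',I')$ be charts with coordinates $x$ and $x'$, and let $F:W\to W'$ and $F':W'\to W$ lift the identity.
By Hadamard's lemma, the ideals $I+(x'-F(x))$ and $I'+(x-F'(x'))$ on $W\times W'$ coincide.
They give a third chart.
In the coordinates $(x,\,y=x'-F(x))$, its constraint ideal is that of Lemma \ref{lem:stab}(a), and the isomorphism in that lemma is inverse to $\pr_{W*}$.
The same holds for $W'$.
By Lemma \ref{lem:lift}, $F_*=\pr_{W'*}\pr_{W*}^{-1}$ is an isomorphism of Gerstenhaber algebras.
Transitivity gives the cocycle condition.

(2) Trivialize $p$ so that $j$ is the zero section, and apply Lemma \ref{lem:stab}(b).
Uniqueness holds because $\tilde p_*$ is bijective for the projection $\tilde p:W\times\R^k\to W$.
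\end{proof}

We need two more operations.
A product $Z_1\times Z_2$ is foliated by $\F_1$ and $\F_2$.
Sections of $\Pol_{Z_1}$ and $\Pol_{Z_2}$ then define commuting sections of $\Pol_{Z_1\times Z_2}$.

Next, let $Y\subset Z$ be a foliated subspace such that the elements of $\F_Z$ restrict to elements of $\F_Y$.
A chart of $Z$ gives a chart of $Y$ on the same manifold, with constraint ideal $\J\supset\I$.
If $u\in\Pol_Z$ is represented by an element of $\Nor(\J)$, we say that $u$ \defn{restricts} to $Y$, and write $u|_Y\in\Pol_Y$ for its class.
Restriction preserves products and brackets.

Both operations leave representatives unchanged, and so do the isomorphisms of Lemma \ref{lem:stab}.
They are therefore independent of charts, and commute with pullback along submersions.

\subsection{0-shifted Poisson structures}

\begin{definition}
Let $\K\tto Z$ be a groupoid, and give $Z$ the orbit foliation.
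A section $v$ of $\Pol_Z$ is \defn{invariant} if $\sss^*v=\ttt^*v$.
The invariant sections form a Gerstenhaber algebra $\Pol(\K)$.
A \defn{0-shifted Poisson structure} on $\K$ is an element $\pi\in\Pol^2(\K)$ with $[\pi,\pi]=0$.
\end{definition}

The algebra $\Pol^0(\K)$ consists of the functions $f$ on $Z$ with $\sss^*f=\ttt^*f$.
A 0-shifted Poisson structure makes it a Poisson algebra, with $\{f,g\}=-[[\pi,f],g]$.

\begin{lemma}\label{lem:inv}\leavevmode
\begin{enumerate}
\item Let $b$ be a local bisection through $k:x\to y$, and let $v,v'$ be germs at $x,y$.
Then $\sss^*v=\ttt^*v'$ at $k$ if and only if $v'=(\ttt b)_*v$.
\item If $\K$ is source-connected, every section of $\Pol_Z$ is invariant.
\item A weak Morita morphism $\psi:\K'\to\K$ induces an isomorphism $\psi^*:\Pol(\K)\to\Pol(\K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a unique germ $v''$ with $\sss^*v=\ttt^*v''$ at $k$.
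Now $v$ is $b$-related to $\sss^*v$, which is $\ttt$-related to $v''$.
Hence $v''=(\ttt b)_*v$.

(2) The sheaf $\Pol_\K\cong\sss^{-1}\Pol_Z$ is constant on each source fibre, and its section $\sss^*v-\ttt^*v$ vanishes at the units by (1).

(3) The submersion $\K'\to Z'\times_Z\K\times_ZZ'$ is surjective on Lie algebroids, so the orbit foliation of $\K'$ is $\psi^!\F$.
Since $\psi$ is a surjective submersion on arrows, $\psi^*v$ is invariant exactly when $v$ is.
It remains to show that every invariant $u$ is a pullback.
Let $x',y'$ lie over $x$, and write $u_{x'}=\psi^*v$ and $u_{y'}=\psi^*v'$.
There is an arrow $x'\to y'$ over $1_x$, so $\sss^*v=\ttt^*v'$ at $1_x$.
By (1), $v=v'$.
As $\psi$ is open, these germs form a section of $\Pol_Z$.
\end{proof}

\section{1-shifted coisotropic structures}\label{sec:coiso}

\subsection{Definition and first properties}
Let $(\G\tto M,\Pi,\Lambda)$ be a quasi-Poisson groupoid and $\cC\tto N$ a groupoid.
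A \defn{$(\G,\cC)$-space} is a space $P$ with an action of $\G\times\cC$.
We omit $\cC$ when it is a point.
We always give $P$ the orbit foliation $\F$ of $\cC\ltimes P$, and write $\mu:P\to M$ for the moment map of $\G$.

The functions $\mu^*f$ and the generating vector fields $a_P$, for $a\in\Gamma(A)$, commute with the generating vector fields of $\cC$.
They extend to a homomorphism of Gerstenhaber algebras $u\mapsto u_P$ from sections of $\wedge A$ to $\Pol_P$.
A local bisection $b$ of $\G$ acts on $P$ preserving $\F$, and we write $b_*$ for its action on $\Pol_P$.

\begin{definition}\label{def:coiso}
A \defn{Hamiltonian structure} on a $(\G,\cC)$-space $P$ is an element $\pi\in\Pol^2(\cC\ltimes P)$ such that
\begin{enumerate}[label=(H\arabic*)]
\item $[\pi,u_P]=(\delta u)_P$ for all local sections $u$ of $\wedge A$,
\item $\frac12[\pi,\pi]=\Lambda_P$, and
\item $b_*\pi=\pi+\kappa(b)_P$ for all local bisections $b$ of $\G$.
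\end{enumerate}
A \defn{1-shifted coisotropic structure} on a morphism $c:\cC\to\G$ is a Hamiltonian structure on
\[
P_c=\{(g,x)\in\G\times N:\sss(g)=c(x)\},\qquad(g',h)\cdot(g,x)=(g'g\,c(h)^{-1},\ttt(h)).
\]
A morphism with such a structure is a \defn{1-coisotropic}.
\end{definition}

If $\G$ is a point, this is a 0-shifted Poisson structure on $\cC$.
If $\pi$ is Hamiltonian for $\G$, then $-\pi$ is Hamiltonian for $\G^-$.
By the Leibniz and chain rules, (H1) need only be checked on coordinates and a local frame.
For a product of groupoids, it can thus be checked on each factor separately.

The following computation underlies all our intersection results.

\begin{lemma}\label{lem:restrict}
Let $P_1$ be a $(\G^-,\cC_1)$-space and $P_2$ a $(\G,\cC_2)$-space, with sections $\pi_i$ of $\Pol^2_{P_i}$ satisfying \textup{(H1)}.
Foliate $Y=P_1\times_MP_2$ by $\F_1$, $\F_2$ and the diagonal action of $\G$.
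Then $\pi_1+\pi_2$ restricts to $Y$, and for every $u$ the element
\[
\Delta(u)=u_{P_2}-(-1)^{|u|}u_{P_1}
\]
restricts to zero.
\end{lemma}

\begin{proof}
The constraint ideal $\J$ of $Y$ is generated by that of $P_1\times P_2$ and by the elements $\Delta(f)$ and $\Delta(a)$, for $f\in C^\infty_M$ and $a\in\Gamma(A)$.
The algebra homomorphisms $u\mapsto u_{P_2}$ and $u\mapsto(-1)^{|u|}u_{P_1}$ agree modulo $\J$ on generators, so $\Delta(u)\in\J$ for all $u$.
By (H1),
\[
[\pi_1+\pi_2,\Delta(u)]=(\delta u)_{P_2}+(-1)^{|u|}(\delta u)_{P_1}=\Delta(\delta u).
\]
Hence $\pi_1+\pi_2$ normalizes $\J$.
\end{proof}

By \eqref{eq:right}, the lemma applies to $P_1=\G$ with $\pi_1=\Pi$ and the action $h\cdot g=gh^{-1}$.
In this case the foliation of $Y=\G\times_MP$ is $\act^!\F$, where $\act:Y\to P$ is the action map.

\begin{lemma}\label{lem:unit}
Let $\pi$ be a section of $\Pol^2_P$ satisfying \textup{(H1)}, and let $b$ be a local bisection through $g$.
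Then, as germs at any point $(g,p)$ of $Y$,
\[
(\Pi+\pi)|_Y=\act^*(b_*\pi-\kappa(b)_P).
\]
Hence \textup{(H3)} is equivalent to $(\Pi+\pi)|_Y=\act^*\pi$, and need only be checked for one bisection through each arrow.
\end{lemma}

\begin{proof}
Suppose first that $b$ is the unit bisection.
Choose a family of local bisections $b_y$, $y\in\R^r$, with $b_0=1$, such that $(m,y)\mapsto b_y(m)$ parametrizes $\G$ near $g$.
In a chart $W$ of $P$, lift $(p',y)\mapsto b_y\cdot p'$ to a map $F(w,y)$.
After adding $w-F(w,0)$ to $F$, we have $F(w,0)=w$.
Then $\tilde\act(b_y(m),w)=F(w,y)$ lifts $\act$.

Along $y=0$, the differential of $\tilde\act$ is the identity on $TW$ and zero on $TM$.
Since $M$ is coisotropic, $\Pi|_M$ lies in $TM\wedge T\G$.
So $\tilde\act_*(\Pi+\pi)=\pi$ along $y=0$.
By Proposition \ref{prop:pol}, $(\Pi+\pi)|_Y=\act^*\pi'$ for some germ $\pi'$, which means that $\tilde\act_*(\Pi+\pi)=1\otimes\pi'$.
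Setting $y=0$ gives $\pi'=\pi$.

For general $b$, apply the local automorphism $(\ell_b,\Id)$ of $Y$ to this identity.
It covers the action of $b$ on $P$, and sends $\Pi+\pi$ to $\Pi+\pi+\kappa(b)^R$.
Finally, $\kappa(b)^R|_Y=\act^*\kappa(b)_P$ because $\act$ is equivariant.
\end{proof}

\begin{lemma}\label{lem:moves}\leavevmode
\begin{enumerate}
\item Let $\cC'\ltimes P'\to\cC\ltimes P$ be a weak Morita morphism whose base map is $\G$-equivariant.
Then pullback is a bijection between Hamiltonian structures on $P$ and on $P'$.
\item A weak Morita morphism $\psi:\cC'\to\cC$ induces a bijection between 1-shifted coisotropic structures on $c$ and on $c\psi$.
A natural transformation $\theta:c\Rightarrow c'$ induces one between those on $c$ and on $c'$.
\item The map $\pi\mapsto\pi+T_P$ is a bijection between Hamiltonian structures for $\G$ and for its twist by $T$.
\end{enumerate}
\end{lemma}

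\begin{proof}
In (1), the isomorphism of Lemma \ref{lem:inv}(3) sends $u_P$ to $u_{P'}$ and commutes with $b_*$.
For (2), apply (1) to $P_{c\psi}=P_c\times_NN'\to P_c$ and to the isomorphism $P_c\to P_{c'}$ given by $(g,x)\mapsto(g\,\theta(x)^{-1},x)$.
Part (3) follows by substituting the formulas for the twist in (H1)--(H3).
\end{proof}

\subsection{Examples of 1-coisotropics}

\begin{example}\label{ex:action}
Let $X$ be a $(\G,\cC)$-space and $c:(\G\times\cC)\ltimes X\to\G$ the projection.
Lemma \ref{lem:moves}(1), applied to the action map $P_c=\G\times_MX\to X$, identifies the 1-shifted coisotropic structures on $c$ with the Hamiltonian structures on $X$.
For a manifold $X$ and trivial $\cC$, these are the Hamiltonian spaces of \cite[\S4.3]{ILX}.
By \eqref{eq:left}, \eqref{eq:right} and Lemma \ref{lem:unit}, $(\G,\Pi)$ is itself a Hamiltonian $\G\times\G^-$-space.
\end{example}

\begin{proposition}\label{prop:sub}
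Let $\cC\subset\G$ be an embedded Lie subgroupoid which is coisotropic for $\Pi$, and suppose that $\Lambda|_N$ lies in $A_\cC\wedge\wedge^2A$.
Then the class of $\Pi$ on $P_c=\sss^{-1}(N)$ is a 1-shifted coisotropic structure on the inclusion $c$.
\end{proposition}

\begin{proof}
Use the chart $\G$.
The ideal $\I$ consists of the polyvector fields whose value at each $g\in P_c$ lies in the ideal generated by $(A_\cC)^L_g$.
If $f$ vanishes on $N$, then $\sss^*f$ vanishes on $\cC$, so the left-invariant vector field $[\Pi,\sss^*f]$ is tangent to $\cC$.
It therefore lies in $\I$.

Every arrow of $\cC$ lies on a local bisection $b$ of $\G$ with $b(N)\subset\cC$.
For such $b$, the map $\ell_b$ preserves $\cC$, so $\cC$ is coisotropic for $\ell_{b*}\Pi-\Pi=\kappa(b)^R$.
Thus $\kappa(b)|_N\in A_\cC\wedge A$, and $r_{b*}\Pi-\Pi\in\I$ by \eqref{eq:right}.
Differentiating along flows gives $[a^L,\Pi]\in\I$ whenever $a|_N\in A_\cC$.
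So $\Pi\in\Nor(\I)$, and its class is invariant by Lemma \ref{lem:inv}(1).
Conditions (H1) and (H3) are \eqref{eq:left}, and (H2) holds because $\Lambda^L\in\I$.
\end{proof}

For example, the proposition applies to coisotropic subgroups of Poisson--Lie groups.
It also applies to $\cC=\G$.
In that case, Lemma \ref{lem:moves}(1) for $\ttt:\G\to M$ shows that $\pi_M=\ttt_*\Pi$ is a Hamiltonian structure on the $\G$-space $M$.

\subsection{Differentiation and integration}
Suppose that $\cC$ is a Lie groupoid.
Let $\V$ be the sheaf of multisections of the Lie algebroid $A\times TN\to M\times N$, and extend $\delta$ to $\V$ by zero on $\X_N$.
Let $\cR\subset\V$ be the ideal generated by the functions vanishing on the graph of $c:N\to M$ and by the sections which restrict there to $(c_*a,\rho a)$ for some $a\in\Gamma(A_\cC)$.
An \defn{infinitesimal coisotropic structure} is a section $T$ of $\V/\cR$ of degree $2$ whose local representatives satisfy
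\begin{equation}\label{eq:mc}
(\delta+[T,\cdot])\cR\subset\cR,\qquad\Lambda+\delta T+\tfrac12[T,T]\in\cR.
\end{equation}
This notion involves only $c_*:A_\cC\to A$ and $(\delta,\Lambda)$.
Let $\Psi:\V\to\X_{\G\times N}$ be the homomorphism of Gerstenhaber algebras which is $u\mapsto\iii_*u^R$ on $\Gamma(\wedge A)$ and the identity on $\X_N$.

\begin{theorem}\label{thm:lie}
In the chart $\G\times N$ of $P_c$, every 1-shifted coisotropic structure on $c$ equals $\Pi-\Psi(T)$ for a unique infinitesimal coisotropic structure $T$.
If $\cC$ is source-connected, every infinitesimal coisotropic structure arises in this way.
\end{theorem}

\begin{proof}
Put $\mu=\ttt\circ\pr_\G$.
The map $\Psi$ identifies $\ker\mu_*$ with the pullback of $A\times TN$ by the submersion $\sss\times\Id$, and $\Psi(\cR)$ generates the constraint ideal $\I$.
Projecting to $\ker\mu_*$ and evaluating on a local section of $\sss\times\Id$ shows that $\Psi^{-1}(\I)=\cR$.
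For $\pi=\Pi-\Psi(T)$, equation \eqref{eq:right} gives
\[
[\pi,\Psi(u)]=-\Psi(\delta u+[T,u]),\qquad
\tfrac12[\pi,\pi]=\Lambda^R+\Psi\big(\Lambda+\delta T+\tfrac12[T,T]\big).
\]
So \eqref{eq:mc} holds if and only if $\pi$ normalizes $\I$ and satisfies (H2).
The image of $\Psi$ commutes with all $u^R$ and is fixed by all $\ell_b$, so (H1) and (H3) then follow from \eqref{eq:left}.
If $\cC$ is source-connected, $\pi$ is invariant by Lemma \ref{lem:inv}(2).

Conversely, let $\pi$ be a 1-shifted coisotropic structure.
The section $\Theta=\Pi-\pi$ of $\X_{\G\times N}/\I$ commutes with all $u^R$ and is fixed by all $\ell_b$.
The generators of $\I$ lie in $\wedge\ker\mu_*$.
As in Lemma \ref{lem:stab}(a), the equations $[\Theta,\mu^*f]=0$ therefore show that $\Theta$ is locally represented by a section of $\wedge^2\ker\mu_*$.
On such sections, $[a^R,\cdot]$ differentiates the coefficients along the fibres of $\sss\times\Id$.
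Integrating as in Lemma \ref{lem:stab}(b), we find that $\Theta=\Psi(T)$ locally, with $T$ unique modulo $\cR$.
The maps $\ell_b$ act transitively on the fibres of $P_c\to N$, so these germs $T$ form a section.
\end{proof}

\section{Intersection of 1-coisotropics}\label{sec:inter}

\subsection{The composition theorem}
Let $\G_i\tto M_i$, for $i=1,2,3$, be quasi-Poisson groupoids.

\begin{theorem}\label{thm:comp}
Let $c_1:\cC_1\to\G_1\times\G_2^-$ and $c_2:\cC_2\to\G_2\times\G_3^-$ be 1-coisotropics.
Then
\[
c:\cC_1\times^h_{\G_2}\cC_2\longrightarrow\G_1\times\G_3^-
\]
has a canonical 1-shifted coisotropic structure, and this composition is associative.
In particular, the homotopy fibre product of any two 1-coisotropics on a quasi-Poisson groupoid is 0-shifted Poisson.
\end{theorem}

We deduce this from a statement about Hamiltonian spaces.
Let $P_1$ be a $(\G_1\times\G_2^-,\cC_1)$-space, $P_2$ a $(\G_2\times\G_3^-,\cC_2)$-space, and $Y=P_1\times_{M_2}P_2$.
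A \defn{tensor product} of $P_1$ and $P_2$ is a $(\G_1\times\G_3^-,\cC_1\times\cC_2)$-space $P$ with an equivariant map $q:Y\to P$ which is a principal bundle for the diagonal action of $\G_2$.
That is, $q$ is an invariant surjective submersion and $\G_2\times_{M_2}Y\to Y\times_PY$ is an isomorphism.

\begin{proposition}\label{prop:tensor}
Let $\pi_i$ be Hamiltonian structures on $P_i$.
A tensor product $P$ has a unique Hamiltonian structure $\pi_1\otimes\pi_2$ such that
\[
q^*(\pi_1\otimes\pi_2)=(\pi_1+\pi_2)|_Y.
\]
For the action map, $\Pi\otimes\pi=\pi$.
Moreover, $(\pi_1\otimes\pi_2)\otimes\pi_3=\pi_1\otimes(\pi_2\otimes\pi_3)$ whenever the two iterated tensor products are the same quotient of the triple fibre product.
\end{proposition}

\begin{proof}
The foliation $q^!\F$ is generated by $\F_1$, $\F_2$ and the diagonal action of $\G_2$.
By Lemma \ref{lem:restrict}, $\varpi=(\pi_1+\pi_2)|_Y$ is defined.
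For a local bisection $b$ of $\G_2$, condition (H3) and the same lemma give
\[
b_*\varpi-\varpi=\Delta(\kappa_2(b))|_Y=0.
\]
These bisections act over $P$, and transitively on the fibres of $q$.
So the germ $(q^*)^{-1}\varpi_y$ depends only on $q(y)$, and $\varpi=q^*\pi$ for a unique section $\pi$ of $\Pol_P^2$.

Pairs of local bisections of $\cC_1$ and $\cC_2$ preserve $\varpi$, and hence $\pi$.
By Lemma \ref{lem:inv}(1), $\pi$ is invariant.
Conditions (H1)--(H3) may be checked after applying $q^*$.
Condition (H1) for $\G_1$ and for $\G_3^-$ is the restriction of (H1) for $\pi_1$ and for $\pi_2$.
The same is true of (H3) for product bisections of $\G_1\times\G_3^-$, and these suffice by Lemma \ref{lem:unit}.
Finally,
\[
\tfrac12[\varpi,\varpi]=\big((\Lambda_1)_{P_1}+\Delta(\Lambda_2)+(\Lambda_3)_{P_2}\big)\big|_Y=q^*(\Lambda_1+\Lambda_3)_P,
\]
which is (H2).

The identity $\Pi\otimes\pi=\pi$ is Lemma \ref{lem:unit}.
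Since restriction commutes with pullback along submersions, both iterated products pull back to the restriction of $\pi_1+\pi_2+\pi_3$ to the triple fibre product.
They are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Define $q:Y=P_{c_1}\times_{M_2}P_{c_2}\to P_c$ by
\begin{equation}\label{eq:q}
q\big((g_1,g_2,x_1),(g_2',g_3,x_2)\big)=\big(g_1,g_3,(x_1,\,g_2'^{-1}g_2,\,x_2)\big).
\end{equation}
This map is equivariant.
The pair $(g_2',q)$ identifies $Y$ with $\G_2\times_{M_2}P_c$, and the diagonal action with left multiplication.
So $P_c$ is a tensor product of $P_{c_1}$ and $P_{c_2}$, and Proposition \ref{prop:tensor} applies.
The two bracketings of a triple homotopy fibre product give the same groupoid and the same iterated map \eqref{eq:q}, which proves associativity.
For two 1-coisotropics on $\G$, take $\G_1$ and $\G_3$ to be points and use $(-\pi_1)\otimes\pi_2$.
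\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:induced}
A 1-shifted coisotropic structure $\pi$ on $c:\cC\to\G$ induces a 0-shifted Poisson structure $\bar\pi$ on $\cC$.
For two 1-coisotropics on $\G$, the projection $\cC_1\times^h_\G\cC_2\to\cC_1\times\cC_2$ relates $(-\pi_1)\otimes\pi_2$ to $\bar\pi_2-\bar\pi_1$.
\end{corollary}

\begin{proof}
The principal $\G$-bundle $\pr_N:M\times_MP_c=P_c\to N$ makes $N$ a tensor product of $M$ and $P_c$.
Set $\bar\pi=(-\pi_M)\otimes\pi$.
Using a lift of $\pr_N$ which does not depend on the factor $M$, we see that $\pi$ is $\pr_N$-related to $\bar\pi$.
Hence $P_{c_1}\times_MP_{c_2}\to N_1\times N_2$ relates the restriction of $\pi_2-\pi_1$ to $\bar\pi_2-\bar\pi_1$.
Now compose with local sections of \eqref{eq:q} and use Proposition \ref{prop:pol}(2).
\end{proof}

The strong (i.e.\ levelwise) fibre products of \cite[Theorem 4.1]{May} are also covered.
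Of the hypotheses made there, we keep only the one which ensures that they present an open part of the intersection of stacks.

\begin{corollary}
In Theorem \ref{thm:comp}, suppose that the images of $A_{\cC_1}$ and $A_{\cC_2}$ span $A_{\G_2}$ at each point of $S=N_1\times_{M_2}N_2$.
Then the strong fibre product $\cC_1\times_{\G_2}\cC_2\to\G_1\times\G_3^-$ is a 1-coisotropic.
\end{corollary}

\begin{proof}
Let $\cC\tto N$ be the homotopy fibre product.
The strong one is $\cC|_S$, where $S\subset N$ is cut out by the $\operatorname{rank}A_{\G_2}$ equations saying that the middle component is a unit.
By hypothesis, their differentials are independent along the orbits.
By the implicit function theorem, $\ttt:\sss^{-1}(S)\to N$ is a submersion, with open image $U$.
The pullback of $\cC$ along this map has Morita morphisms to $\cC|_U$ and to $\cC|_S$.
The inclusion $\sss^{-1}(S)\to\cC$ is a natural transformation between the two resulting maps to $\cC$.
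Restrict the coisotropic structure to $\cC|_U$ and apply Lemma \ref{lem:moves}(2).
\end{proof}

\begin{corollary}[Reduction along a 1-coisotropic]\label{cor:reduction}
Let $\G$ and $\cH$ be quasi-Poisson groupoids, $X$ a Hamiltonian $\G\times\cH$-space, and $c:\cC\to\G$ a 1-coisotropic.
Then $Z=N\times_MX$ is a Hamiltonian $(\cH,\cC)$-space, and the $\cH\times\cC$-invariant functions on $Z$ form a Poisson algebra.
If $Z\to Z/\cC$ is a submersion of manifolds, then $Z/\cC$ is a Hamiltonian $\cH$-space.
\end{corollary}

\begin{proof}
The map $P_c\times_MX\to Z$, $(g,x,p)\mapsto(x,g^{-1}\cdot p)$, makes $Z$ a tensor product of $(P_c,-\pi)$ and $X$.
The Poisson bracket comes from Example \ref{ex:action} and Corollary \ref{cor:induced}.
In the last case, $\cC\ltimes Z\to Z/\cC$ is a weak Morita morphism, so Lemma \ref{lem:moves}(1) applies.
\end{proof}

\section{Morita transfer of 1-shifted coisotropic structures}\label{sec:morita}

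\begin{definition}
A \defn{Poisson Morita equivalence} between quasi-Poisson groupoids $\G_1$ and $\G_2$ is a pair of Morita morphisms of Lie groupoids $\varphi_i:\cL\to\G_i$, together with a 1-shifted coisotropic structure on $\varphi=(\varphi_1,\varphi_2):\cL\to\G_1\times\G_2^-$.
\end{definition}

Every Morita equivalence of Lie groupoids can be given such a structure (Proposition \ref{prop:exist}).

\begin{theorem}\label{thm:morita}
Let $\cL$ be a Poisson Morita equivalence between $\G_1$ and $\G_2$, and let $c_i:\cC_i\to\G_i$ be morphisms.
Suppose given weak Morita morphisms $\psi_i:\K\to\cC_i$, a morphism $e:\K\to\cL$, and natural transformations $\theta_i:c_i\psi_i\Rightarrow\varphi_ie$.
These data determine a bijection between 1-shifted coisotropic structures on $c_1$ and on $c_2$.
\end{theorem}

Let $B=P_\varphi/\cL$ be the usual bibundle of the equivalence, with points $[g_1,g_2,x]$.
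It is a manifold, a principal $\G_1$-bundle over $M_2$, and a principal $\G_2$-bundle over $M_1$.
By Lemma \ref{lem:moves}(1), the coisotropic structure on $\varphi$ amounts to a bivector field $\pi_B$ which is Hamiltonian for $\G_1\times\G_2^-$.
The division map
\[
q:B\times_{M_2}B\longrightarrow\G_1,\qquad([g_1',g_2,x],[g_1,g_2,x])\longmapsto g_1'g_1^{-1},
\]
makes $\G_1$ a tensor product of $(B,\pi_B)$ and $(B,-\pi_B)$.

\begin{lemma}\label{lem:inverse}
We have $\pi_B\otimes(-\pi_B)=\Pi_1$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be the left-hand side.
The map $q$ sends the diagonal of $B$ onto $M_1$, and the diagonal is coisotropic for $(\pi_B,-\pi_B)$.
Hence $M_1$ is coisotropic for $\Pi'$.
Both $\Pi'$ and $\Pi_1$ are Hamiltonian, so their difference $\Theta$ satisfies $\Theta^\sharp\ttt^*=0$ by (H1) and is fixed by all $\ell_b$ by (H3).
Along $M_1$ we have $T^*\G_1=\ttt^*T^*M_1\oplus(TM_1)^\circ$, and $\Theta$ vanishes on pairs of conormal covectors.
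So $\Theta$ vanishes along $M_1$, and by invariance it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morita}]
By Lemma \ref{lem:moves}(2), we may assume that $\cC_i=\K$ and $c_i=\varphi_ie$.
Let $Z$ be the base of $\K$ and put $P_i=P_{c_i}$.
The map
\begin{equation}\label{eq:bibundle}
P_1\times_ZP_2\longrightarrow B\times_{M_1}P_1,\qquad(g_1,g_2,z)\longmapsto\big([g_1,g_2,e(z)],(g_1,z)\big)
\end{equation}
is a morphism of principal $\G_2$-bundles over $P_1$, and hence an isomorphism.
So the projection to $P_2$ makes $P_2$ a tensor product of $B$ and $P_1$.
Symmetrically, $P_1$ is a tensor product of $B$ and $P_2$.
We obtain maps $\pi\mapsto(-\pi_B)\otimes\pi$ and $\pi'\mapsto\pi_B\otimes\pi'$ in the two directions.

The iterated quotient map $B\times_{M_2}B\times_{M_1}P_1\to P_1$ is the division map followed by the action of $\G_1$.
By Proposition \ref{prop:tensor} and Lemma \ref{lem:inverse},
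\[
\pi_B\otimes((-\pi_B)\otimes\pi)=(\pi_B\otimes(-\pi_B))\otimes\pi=\Pi_1\otimes\pi=\pi.
\]
The other composite is the identity by symmetry.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\varphi_i:\cL\to\G_i$ be Morita morphisms of Lie groupoids, with $\G_1$ quasi-Poisson.
Then $\G_2$ has a quasi-Poisson structure for which $\cL$ can be made a Poisson Morita equivalence.
\end{proposition}

\begin{proof}
By \cite[\S3.2]{BCLX}, there are quasi-Poisson structures on $\cL$ and $\G_2$ such that, for each $i$, a twist of $(\Pi_\cL,\Lambda_\cL)$ is $\varphi_i$-related to $(\Pi_i,\Lambda_i)$.
For these twists, the graphs $\cL\to\G_1\times\cL^-$ and $\cL\to\cL\times\G_2^-$ satisfy the hypotheses of Proposition \ref{prop:sub}.
By Lemma \ref{lem:moves}(3), both are 1-coisotropics for the untwisted structure on $\cL$.
Their composition $\cL\times^h_\cL\cL\to\G_1\times\G_2^-$ is related by a natural transformation to $\varphi\circ\pr_1$, and $\pr_1$ is a Morita morphism.
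We conclude by Lemma \ref{lem:moves}(2).
\end{proof}

\section{Comparison with Dirac structures}\label{sec:dirac}

\subsection{The comparison theorem}
We follow the conventions of \cite[\S2.2 and \S3.1]{May}.
Write $\TT M=TM\oplus T^*M$.
For families of Lagrangian subspaces, define pointwise
\[
f^*L=\{(v,f^*\beta):(f_*v,\beta)\in L\},\qquad
L\pm L'=\{(v,\alpha\pm\alpha'):(v,\alpha)\in L,\ (v,\alpha')\in L'\}.
\]
These are again Lagrangian.
Put $\ker L=L\cap TM$.
The graph $\Gamma_\gamma$ of a 2-form is a Dirac structure twisted by $-d\gamma$.

Let $(\G,\omega,\phi)$ be a quasi-symplectic groupoid.
Thus $\omega$ is a multiplicative 2-form, $\phi$ is a closed 3-form on $M$, and $d\omega=\sss^*\phi-\ttt^*\phi$.
There is a map $\sigma:A\to T^*M$ with
\begin{equation}\label{eq:sigma}
i_{a^R}\omega=\ttt^*\sigma a,\qquad i_{a^L}\omega=\sss^*\sigma a,
\end{equation}
and $(\rho,\sigma)$ identifies $A$ with a $\phi$-twisted Dirac structure \cite{BCWZ,Xu04}.
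A \defn{Dirac coisotropic structure} on a morphism of Lie groupoids $c:\cC\to\G$ \cite[Definition 3.4]{May} is a $c^*\phi$-twisted Dirac structure $L$ on $N$ such that $\ttt^*L=\sss^*L+\Gamma_{c^*\omega}$ and
\begin{equation}\label{eq:nondeg}
\{(v,a)\in TN\oplus c^*A:c_*v=\rho a,\ (v,c^*\sigma a)\in L\}=(\rho_\cC,c_*)(A_\cC).
\end{equation}

Fix a Lagrangian complement $Q$ of $A$ in $\TT M$.
For $(\G,-\omega,-\phi)$ we use $Q^-=\{(w,-\beta):(w,\beta)\in Q\}$, and for products we use the product complement.

\begin{theorem}\label{thm:compare}
The choice of $Q$ determines a quasi-Poisson structure on $\G$, compatibly with opposites and products.
If $c$ has a Dirac coisotropic structure, then $c$ is regular.
If $c$ is regular, its Dirac coisotropic structures are in bijection with its 1-shifted coisotropic structures.
\end{theorem}

The proof occupies the next three lemmas.
View sections of $\wedge A$ as forms on $Q$, and set
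\[
\delta f(\xi)=-\ip{df,\xi},\qquad\delta a(\xi,\xi')=\ip{\cb{a,\xi},\xi'},\qquad\Lambda(\xi,\xi',\xi'')=\ip{\cb{\xi,\xi'},\xi''}.
\]
Up to the sign of $\delta$, this is the Lie quasi-bialgebroid of the splitting $\TT M=A\oplus Q$, so $\delta\Lambda=0$ \cite[\S2.1]{BIS}.
Passing to $(-\omega,-\phi,Q^-)$ gives $(-\delta,\Lambda)$.

Let $A$ act on a manifold $P$ along $\mu:P\to M$.
For $\alpha\in T^*P$, define $\xi(\alpha)\in Q$ by $\ip{\xi(\alpha),a}=\alpha(a_P)$, and write $\xi(\alpha)=(\nu(\alpha),\lambda(\alpha))\in\TT M$.
Call a Lagrangian subspace $D\subset\TT_pP$ \defn{adapted} if it contains all $(a_P,\mu^*\sigma a)$ and $\ker D\cap\ker\mu_*=0$.
The next lemma is essentially \cite[Proposition 3.5 and Theorem 3.7]{BIS}.
We include a proof to fix signs.

\begin{lemma}\label{lem:dict}
The formula
\begin{equation}\label{eq:dict}
D_\pi=\{(a_P+\pi^\sharp\alpha,\ \alpha+\mu^*\sigma a-\mu^*\lambda(\alpha)):a\in A_{\mu(p)},\ \alpha\in T_p^*P\}
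\end{equation}
is a bijection from the bivectors at $p$ satisfying $\mu_*\pi^\sharp=-\nu$ to the adapted subspaces.
Its inverse is given by
\begin{equation}\label{eq:inverse}
v=\pi^\sharp\alpha\iff(v,\alpha+\mu^*\beta)\in D\text{ and }(\mu_*v,\beta)\in Q\text{ for some }\beta.
\end{equation}
Replacing $Q$ by $Q'$ adds $\tau_P$ to $\pi$, where $\tau\in\Gamma(\wedge^2A)$ depends only on $Q$ and $Q'$.
Bivector fields satisfying \textup{(H1)} and \textup{(H2)} correspond to adapted $\mu^*\phi$-twisted Dirac structures.
\end{lemma}

\begin{proof}
The assignment
\[
D\longmapsto R=\{((v,\alpha),(\mu_*v,\beta)):(v,\alpha+\mu^*\beta)\in D\}
\]
identifies Lagrangian subspaces of $\TT_pP$ with those Lagrangian subspaces of $\TT_pP\oplus\TT_{\mu(p)}M$ whose vector parts are tangent to the graph of $\mu$.
The subspace $D$ is adapted exactly when $R\cap(TP\oplus A)$ consists of the elements $k_a=a_P+a$.
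In that case the projection of $R$ to $T^*P\oplus Q$ is the annihilator of these elements, namely $\{\alpha-\xi(\alpha)\}$.
So $R$ is spanned by the $k_a$ and the elements $\pi^\sharp\alpha+\alpha-\xi(\alpha)$, for a unique map $\pi^\sharp$.
Conversely, this span is Lagrangian if and only if $\pi^\sharp$ is skew-symmetric.
Tangency to the graph reads $\mu_*\pi^\sharp=-\nu$, which is (H1) in degree zero.
This proves \eqref{eq:dict} and \eqref{eq:inverse}.
Any other complement has the form $Q'=\{\xi-\tau^\sharp\xi:\xi\in Q\}$, and adding $k_{\tau^\sharp\xi(\alpha)}$ to the spanning elements shows that it gives $\pi+\tau_P$.

For integrability, choose dual frames $a_i$ of $A$ and $\xi^i$ of $Q$.
Consider the sections $k_a$ and $k_f=\pi^\sharp df+df-\sum_i((a_i)_Pf)\,\xi^i$ over $P\times M$, for $f\in C^\infty(P)$.
They span $R$ along the graph of $\mu$, and pullback to the graph preserves pairings and twisted brackets.
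The Leibniz rule gives $\cb{k_a,k_{a'}}=k_{[a,a']}$ and, along the graph,
\begin{align*}
\ip{\cb{k_a,k_f},k_g}&=\big((\delta a)_P-[\pi,a_P]\big)(df,dg),\\
\ip{\cb{k_f,k_g},k_h}&=\big(\tfrac12[\pi,\pi]-\Lambda_P\big)(df,dg,dh).
\end{align*}
So the Courant tensor of $D$ vanishes exactly when (H1) in degree one and (H2) hold.
\end{proof}

By \eqref{eq:sigma}, $\Gamma_\omega$ is an adapted Dirac structure for the two-sided action of $\G\times\G^-$ on $\G$.
Let $\Pi$ be the corresponding bivector field (cf.\ \cite[\S4]{BIS}).

\begin{lemma}\label{lem:qp}
The pair $(\Pi,\Lambda)$ is a quasi-Poisson structure on $\G$ with derivation $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dict}, only multiplicativity remains to be shown.
By \eqref{eq:inverse}, $v=\Pi^\sharp\alpha$ means that $\alpha=i_v\omega-\ttt^*\beta+\sss^*\beta'$, where $\xi=(\ttt_*v,\beta)$ and $\xi'=(\sss_*v,\beta')$ lie in $Q$.
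Then $\alpha(a^R)=-\ip{\xi,a}$ and $\alpha(a^L)=-\ip{\xi',a}$.

Suppose that $\mmm^*\alpha_3=\pr_1^*\alpha_1+\pr_2^*\alpha_2$, and put $v_i=\Pi^\sharp\alpha_i$ for $i=1,2$.
Evaluating on $(-a^L,a^R)\in\ker\mmm_*$ gives $\xi_1'=\xi_2$.
So $v_3=\mmm_*(v_1,v_2)$ is defined, and the multiplicativity of $\omega$ gives $\alpha_3=i_{v_3}\omega-\ttt^*\beta_1+\sss^*\beta_2'$.
Thus $v_3=\Pi^\sharp\alpha_3$, which says that the graph of $\mmm$ is coisotropic.
\end{proof}

Now let $P$ be a $(\G,\cC)$-space which is a manifold, and let $F_p\subset T_pP$ be the tangent space to the $\cC$-orbit.
A Hamiltonian structure $\pi$ has a value in $\wedge^2(T_pP/F_p)$ at each point.
Applying \eqref{eq:dict} in $T_pP/F_p$ and pulling back gives a Lagrangian subspace of $\TT_pP$.
We denote this family, which need not be smooth, by $D_\pi$.
For a local bisection $b$ of $\G$, put $b\cdot D=b_*(D+\Gamma_{\mu^*b^*\omega})$.

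\begin{lemma}\label{lem:regular}
Consider the $\mu^*\phi$-twisted Dirac structures $D$ on $P$ such that
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $D$ contains all $(a_P,\mu^*\sigma a)$, and $b\cdot D=D$ for all local bisections $b$ of $\G$,
\item $\ker D\cap\ker\mu_*=F$, and
\item $D$ is preserved by the local bisections of $\cC\ltimes P$.
\end{enumerate}
They exist only if $F$ has locally constant rank.
In that case, $\pi\mapsto D_\pi$ is a bijection from the Hamiltonian structures onto them.
\end{lemma}

\begin{proof}
The left-hand side of (D2) is the kernel of a vector bundle map, and the right-hand side is the image of one.
So the rank of $F$ is both upper and lower semicontinuous.

Suppose that this rank is locally constant.
The map $\mu$ and the action of $A$ descend to the local leaf spaces of $F$.
By Proposition \ref{prop:pol}, sections of $\Pol_P$ are polyvector fields on these leaf spaces.
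A Dirac structure satisfying (D2) and (D3) also descends to them.
So Lemma \ref{lem:dict} matches the invariant $\pi$ satisfying (H1) and (H2) with the $D$ satisfying (D2), (D3) and the first half of (D1).

It remains to show that (H3) is equivalent to $b\cdot D=D$.
We work on the local leaf spaces, and write $\pi_{D,Q}$ for the bivector field \eqref{eq:inverse}.
Multiplicativity gives $\ell_b^*\omega=\omega+\ttt^*b^*\omega$.
Together with \eqref{eq:sigma}, this shows that the automorphism $(w,\beta)\mapsto b_*(w,\beta+i_wb^*\omega)$ of $\TT M$ acts on $A$ by $\Ad_b$.
Hence $b\cdot D$ is adapted and $b\cdot Q$ is a complement of $A$.
By Lemma \ref{lem:dict},
\[
b_*\pi_{D,Q}=\pi_{b\cdot D,\,b\cdot Q}=\pi_{b\cdot D,\,Q}+(\tau_b)_P,
\]
where $\tau_b$ depends only on $b$.
Apply this formula to $\Gamma_\omega$ and the bisection $(b,1)$ of $\G\times\G^-$, which fixes $\Gamma_\omega$.
It gives $\tau_b=\kappa(b)$, and the equivalence follows.
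\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The first claim is Lemma \ref{lem:qp}.
For the others, apply Lemma \ref{lem:regular} to $P_c$.
Here $F=\{(-(c_*a)^L,\rho_\cC a):a\in A_\cC\}$, so $F$ has locally constant rank exactly when $c$ is regular.
For a family $L$ on $N$, set
\[
\widehat L=\pr_N^*L+\Gamma_{\pr_\G^*\omega}.
\]
We show that $L\mapsto\widehat L$ is a bijection from Dirac coisotropic structures onto the structures in Lemma \ref{lem:regular}.

Condition (D1) says that $D-\Gamma_{\pr_\G^*\omega}$ contains the vertical vectors of the principal bundle $P_c\to N$ and is preserved by all $\ell_b$.
It therefore holds exactly when $D=\widehat L$ for a unique $c^*\phi$-twisted Dirac structure $L$.

Next, $\ker\mu_*$ consists of the vectors $(-a^L,v)$ with $\rho a=c_*v$.
By \eqref{eq:sigma}, such a vector lies in $\ker\widehat L$ if and only if $(v,c^*\sigma a)\in L$.
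So (D2) is \eqref{eq:nondeg}.

Given (D2), both $\sss^*\widehat L$ and $\ttt^*\widehat L$ on $\cC\ltimes P_c$ contain $\ker\sss_*$, so they are determined by their pullbacks to local bisections.
Thus (D3) says that $\sss^*\widehat L=\ttt^*\widehat L$.
By multiplicativity of $\omega$,
\[
\sss^*\widehat L=\pr_\cC^*\sss^*L+\Gamma_{\pr_\G^*\omega},\qquad
\ttt^*\widehat L=\pr_\cC^*(\ttt^*L-\Gamma_{c^*\omega})+\Gamma_{\pr_\G^*\omega}.
\]
As $\pr_\cC$ is a surjective submersion, (D3) is equivalent to $\ttt^*L=\sss^*L+\Gamma_{c^*\omega}$.
\end{proof}

\subsection{Compatibility with intersection and transfer}

\begin{lemma}\label{lem:pointwise}
In Proposition \ref{prop:tensor}, suppose that the $\G_i$ are quasi-symplectic and that $P_1,P_2,P$ are manifolds.
Then $q^*D_{\pi_1\otimes\pi_2}=\pr_1^*D_{\pi_1}+\pr_2^*D_{\pi_2}$ at every point of $Y$.
\end{lemma}

\begin{proof}
Put $\pi=\pi_1\otimes\pi_2$.
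Both sides are Lagrangian, so it suffices to prove the inclusion $\subset$.
The left-hand side is spanned by elements of three kinds:
\begin{itemize}
\item $(w,0)$, with $w$ tangent to the orbit of $\cC_1\times\cC_2\times\G_2$;
\item $(a_Y,q^*\mu^*\sigma a)$, with $a$ in the Lie algebroid of $\G_1\times\G_3^-$;
\item for each $\alpha\in F^\circ$, one element $(v,q^*(\alpha-\mu^*\lambda(\alpha)))$ with $q_*v\equiv\pi^\sharp\alpha$ modulo $F$.
\end{itemize}
The first two kinds lie in the right-hand side by \eqref{eq:dict}.
For the third, let $\tilde q$ be a lift of $q$ to $P_1\times P_2$, and put $(\alpha_1,\alpha_2)=\tilde q^*\alpha$.
This covector annihilates $F_1$, $F_2$ and the diagonal action of $\G_2$.
So if the $Q_2$-component of $\xi(\alpha_2)$ is $(w,\beta)$, then the $Q_2^-$-component of $\xi(\alpha_1)$ is $(w,-\beta)$.
Hence $v=(\pi_1^\sharp\alpha_1,\pi_2^\sharp\alpha_2)$ is tangent to $Y$, and $q_*v\equiv\pi^\sharp\alpha$ by the definition of $\pi$.
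When we add the elements $(\pi_i^\sharp\alpha_i,\alpha_i-\mu^*\lambda(\alpha_i))$ of $D_{\pi_i}$, the terms $\pm\beta$ cancel on $Y$, and we obtain the required element.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $L_1,L_2$ be Dirac coisotropic structures on $\cC_1\to\G_1\times\G_2^-$ and $\cC_2\to\G_2\times\G_3^-$, and suppose that $\cC=\cC_1\times^h_{\G_2}\cC_2$ is clean.
Let
\[
L=p_1^*L_1+p_2^*L_2-\Gamma_{p_0^*\omega_2},
\]
where $p_1,p_0,p_2$ are the projections of the base of $\cC$ to $N_1,\G_2,N_2$.
The following are equivalent:
\begin{enumerate}
\item $L$ is smooth;
\item $c:\cC\to\G_1\times\G_3^-$ has some Dirac coisotropic structure;
\item $c$ is regular.
\end{enumerate}
In that case, $L$ corresponds to the structure of Theorem \ref{thm:comp}.
\end{corollary}

\begin{proof}
If $L$ is smooth, it is a Dirac coisotropic structure by \cite[Theorem 4.11(1)]{May}.
Theorem \ref{thm:compare} shows that (2) implies (3).
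By \eqref{eq:q} and the multiplicativity of $\omega_2$, we have $q^*\widehat L=\pr_1^*\widehat L_1+\pr_2^*\widehat L_2$.
So $\widehat L=D_{\pi_1\otimes\pi_2}$ pointwise, by Lemma \ref{lem:pointwise}.
If $c$ is regular, this family equals $\widehat{L'}$ for a Dirac coisotropic structure $L'$, and hence $L=L'$.
\end{proof}

The other constructions of \cite{May} are recovered in the same way.
By (D1), $D_{\pi_M}$ is the Dirac structure $A$, and $\ttt^*A=\sss^*A+\Gamma_\omega$ \cite[Proposition 3.6]{May}.
So Lemma \ref{lem:pointwise} gives $D_{\bar\pi}=L-c^*A$, which is the family in \cite[Corollary 4.8]{May}.

For Theorem \ref{thm:morita}, suppose that $\cL$ is a symplectic Morita equivalence, i.e.\ its Dirac coisotropic structure is a graph $\Gamma_\gamma$.
The bijections in Lemma \ref{lem:moves}(2) send $L$ to $\psi^*L$ and to $L+\Gamma_{\theta^*\omega}$.
By Lemma \ref{lem:pointwise} and \eqref{eq:bibundle}, tensoring with $-\pi_B$ sends $L$ to $L-\Gamma_{e^*\gamma}$.
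Altogether,
\[
\psi_2^*L_2=\psi_1^*L_1+\Gamma_{-e^*\gamma+\theta_1^*\omega_1-\theta_2^*\omega_2},
\]
which is the transfer of \cite[Theorem 7.2]{May}.
This completes the proof of Theorem \ref{thm:intro-compare}.

\begin{example}\label{ex:circle}
The rotation action on the symplectic plane is Hamiltonian, so $S^1\ltimes\R^2\to T^*S^1$ has a Dirac coisotropic structure.
The morphism from $S^1\ltimes\R^2$ to a point is not regular.
This groupoid therefore has no 0-shifted Poisson structure at all in the sense of \cite{May}, and Theorem \ref{thm:main}(3) is false for Dirac structures.
In our setting, the constraint ideal is generated by $x\partial_y-y\partial_x$, and its part of degree two is $(x,y)\,\partial_x\wedge\partial_y$.
The structure $\bar\pi$ is the class of the Poisson bivector $\pm\partial_x\wedge\partial_y$.
It is non-zero, and is supported at the fixed point.
\end{example}

\end{document}
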